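\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}

\title{Solitary waves in McKenzie's equations of magma dynamics\\ with finite porosity and matrix circulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct smooth three-dimensional solitary waves for McKenzie's equations
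\[
\phi_t=\dv((1-\phi)v),\qquad \dv v=\dv(k(\phi)\nabla p),
\]
\[
\nabla p=\nabla(\xi(\phi)\dv v)-\eta\curl\curl v-(1-\phi)e,
\]
which govern the ascent of melt through a viscous rock matrix. The porosity $\phi$ is not assumed to be small, and the circulation of the matrix is retained. The shear viscosity $\eta$ is constant, the compaction viscosity $\xi$ is arbitrary, and the permeability $k$ obeys an explicit growth condition. For $k=\phi^3$ we obtain a wave for every background porosity $\phi_0\le\frac12$ and every peak porosity between $\phi_0$ and $1$. A wave of amplitude $A$ exceeds the long-wave speed by an amount of order $A^{1/2}$ and carries an excess melt volume of order $A^{1/4}$, in contrast to the orders $A$ and $A^{-1/2}$ predicted by the scalar magma equation. The proof combines an exact radial reduction, a fixed-point argument on annuli, and a moment inequality which shows that the circulation confines the wave.
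\end{abstract}

\section{Introduction}

\subsection{Background}

Partially molten rock consists of a buoyant melt which percolates through a slowly creeping matrix. The standard continuum description is due to McKenzie~\cite{McK}; see also \cite{SS84,SS86,Spi}. For constant densities and shear viscosity, and without melting, it reads in suitable units
\begin{subequations}\label{eq:sys}
\begin{align}
\phi_t&=\dv\bigl((1-\phi)v\bigr),\label{eq:mass}\\
\dv v&=\dv\bigl(k(\phi)\nabla p\bigr),\label{eq:darcy}\\
\nabla p&=\nabla\bigl(\xi(\phi)\dv v\bigr)-\eta\curl\curl v-(1-\phi)e.\label{eq:stokes}
\end{align}
\end{subequations}
Here $x\in\R^3$ and $e=(0,0,1)$ points upwards. The unknowns are the porosity $\phi\in(0,1)$, the matrix velocity $v$, and the melt pressure $p$ in excess of its hydrostatic value. The coefficients are the permeability $k$, the shear viscosity $\eta$, and the compaction viscosity $\xi=\zeta+\frac43\eta$, where $\zeta$ is the bulk viscosity.

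Linearising about the uniform state $\phi=\phi_0$, $v=0$, $\nabla p=-(1-\phi_0)e$ gives the weakly dispersive equation
\[
\phi_t+c_0\bigl(1-k(\phi_0)\xi(\phi_0)\Delta\bigr)^{-1}\partial_3\phi=0,
\qquad c_0\coloneqq(1-\phi_0)\bigl((1-\phi_0)k_\phi(\phi_0)-k(\phi_0)\bigr),
\]
where $k_\phi=\mathrm dk/\mathrm d\phi$. We call $c_0$ the \emph{long-wave speed}. A \emph{solitary wave} of speed $c$ is a smooth solution of \eqref{eq:sys} for which $\phi$, $v$ and $\nabla p$ are functions of $x-cte$ that tend to the uniform state at infinity.

Such waves, known as \emph{magmons}, were proposed as a mechanism for melt transport by Scott and Stevenson~\cite{SS84,SS86}. In one dimension they can be found by phase-plane methods~\cite{BR,NM}. Plane waves are, however, transversely unstable, and are seen in computations to break up into circular or spherical ones~\cite{SS86,BL,WS}. The waves of physical interest are therefore fully localised.

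Their analysis has relied on two approximations: the porosity is small, and the term $\curl\curl v$ is dropped. Then \eqref{eq:sys} collapses to the scalar \emph{magma equation}
\begin{equation}\label{eq:magma}
\phi_t+\partial_3(\phi^n)-\dv\bigl(\phi^n\nabla(\phi^{-l}\phi_t)\bigr)=0.
\end{equation}
Simpson and Weinstein~\cite{SW} proved asymptotic stability of its small one-dimensional waves. Existence in higher dimensions was recorded as an open problem in~\cite{SiSp}. It was established by Ambrose, Simpson, Wright and Yang~\cite{ASWY} for $l=0$, $n\in[2,3]$ and a range of speeds, by analysing a third-order ordinary differential equation.

The second approximation discards a long-range effect. A region of high porosity is buoyant, and so it drives a Stokes flow in the matrix, the \emph{circulation}, which decays only like $|x|^{-1}$. In 1988 Scott~\cite{Sco} restored the circulation and presented computations and analysis, in the plane, indicating that solitary waves persist. The passage from these waves to diapirs has since been explored numerically~\cite{DS}. As far as we know, the existence of a fully localised solitary wave of \eqref{eq:sys} has not been proved for any choice of parameters.

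\subsection{Assumptions and main results}

We prove existence in three dimensions, with both the background porosity and the peak porosity prescribed. Fix $0<\phi_0<\phi_1<1$, put $A_1\coloneqq\phi_1-\phi_0$, and suppose the following.

\begin{itemize}
\item[$\mathrm A_1$:] \emph{Material laws.} The shear viscosity $\eta$ is a positive constant, and $k$ and $\xi$ are smooth, positive functions on $[\phi_0,\phi_1]$.
\item[$\mathrm A_2$:] \emph{Growth of the permeability.} For all $\phi\in[\phi_0,\phi_1]$,
\[
\bigl(1-\tfrac13\phi-\tfrac23\phi_0\bigr)k_\phi(\phi)>k(\phi).
\]
\end{itemize}

At $\phi=\phi_0$, Assumption $\mathrm A_2$ says precisely that $c_0>0$. It therefore holds for some $\phi_1>\phi_0$ whenever long waves ascend. For the usual permeabilities it places no restriction on the amplitude. It holds for \emph{every} $\phi_1<1$ if $k=\phi^2$ and $\phi_0\le\frac14$, or if $k=\phi^3$ and $\phi_0\le\frac12$; see Appendix~\ref{app}.

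\begin{remark}
The letters $C$ and $\kappa$ denote positive constants that may change between occurrences. Unless a subscript or the text says otherwise, they depend only on $\phi_0,\phi_1,\eta,k,\xi$. The same applies to the constants implicit in $\lesssim$, $\gtrsim$ and the two-sided comparison $\eqsim$.
\end{remark}

\begin{theorem}[Solitary waves]\label{thm:exist}
For every $A\in(0,A_1]$, system \eqref{eq:sys} has a solitary wave of speed $c>c_0$ whose porosity, in the moving frame, is a strictly decreasing function of $|x|$ with $\phi(0)=\phi_0+A$. The excess porosity $\phi-\phi_0$ decays exponentially, whereas
\begin{equation}\label{eq:far}
v(x)=\frac{\|\phi-\phi_0\|_{L^1(\R^3)}}{8\pi\eta}\Bigl(\frac e{|x|}+\frac{x_3\,x}{|x|^3}\Bigr)+O(|x|^{-3})\qquad\text{as }|x|\to\infty.
\end{equation}
\end{theorem}

\begin{theorem}[Speed and size]\label{thm:size}
The waves constructed in Theorem~\ref{thm:exist} satisfy
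\[
c-c_0\eqsim A^{1/2}\qquad\text{and}\qquad \|\phi-\phi_0\|_{L^q(\R^3)}\eqsim A^{1-\frac3{4q}}
\]
uniformly over $A\in(0,A_1]$ and $q\in[1,\infty]$.
\end{theorem}

Thus small waves have width of order $A^{-1/4}$ and excess melt volume of order $A^{1/4}$. In particular, there are perturbations of the uniform state which are arbitrarily small in $L^1\cap L^\infty$ and never disperse. For comparison, the formal long-wave limit of \eqref{eq:magma} is the Zakharov--Kuznetsov equation. Its scaling gives $c-c_0\sim A$, width $A^{-1/2}$ and volume $A^{-1/2}$. At a fixed background porosity, then, the circulation is not a small correction for small waves. It is their leading nonlinearity, which is also why no convexity of the melt flux is required.

In Section~\ref{sec:more} we show that every speed slightly above $c_0$ is attained. We also record that Theorem~\ref{thm:exist} has no counterpart in the whole plane. Uniqueness, stability and porosity-dependent shear viscosities are not treated here.

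\subsection{Outline of the method}

If the porosity is radial, then each term in \eqref{eq:mass} and \eqref{eq:darcy} is a radial function times $x_3/|x|$, even though $v$ is not radial. This is the mechanism behind the spherical drop of Hadamard and Rybczy\'nski. In the magma context, the compatibility of circular waves with circulation goes back to~\cite{Sco}. We use it in Section~\ref{sec:prelim} to reduce \eqref{eq:sys} to the nonlocal equation
\[
(c-a)y=(1-\phi)\gamma\qquad\text{for } y=-\mathrm d\phi/\mathrm dr\ge0,
\]
where $\gamma$ and $a$ are the radial factors of $\dv v$ and $v\cdot x/|x|$. Assumption $\mathrm A_2$ makes $\gamma$ positive.

In Section~\ref{sec:trunc} we solve this equation on $[1/R,R]$ by a fixed-point argument in which $c$ is selected by the constraint $\int y=A$. Positivity and approximation by compact problems are classical tools for solitary waves~\cite{AT,BBB}. The main work lies in estimates that are uniform in $R$, for the wave could spread out, collapse to a point, or develop a stagnation point where $a=c$. We exclude spreading by a moment inequality. When the equation is integrated against $r^2$, the circulation contributes at least a multiple of $(\int r^2y)^2$, whereas the other terms are linear in $\int r^2y$. We exclude stagnation by showing that it would make $\int y$ diverge logarithmically.

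We let $R\to\infty$ in Section~\ref{sec:limit}. In the limit, the compaction pressure is a positive solution of a Schr\"odinger-type equation in which the circulation acts as an attractive Coulomb potential. This forces $c>c_0$, and a quantitative form of the same argument gives Theorem~\ref{thm:size} in Section~\ref{sec:bounds}.

\section{Preliminaries and the radial equation}\label{sec:prelim}

\subsection{Radial porosities}

Write $r=|x|$ and $\omega=x_3/r$. We identify radial functions on $\R^3$ with functions of $r$, and a prime denotes $\mathrm d/\mathrm dr$. Integrals without limits are taken over $(0,\infty)$. The mean of a radial function $g$ over the ball of radius $r$ is
\[
\cM g(x)\coloneqq3\int_0^1t^2g(tx)\dd t.
\]
Since $x\,\cM g$ is a gradient field with divergence $3g$, we have
\begin{equation}\label{eq:M}
\Delta(x_3\cM g)=3\,\partial_3g\qquad\text{and}\qquad \partial_r(x_3\cM g)=(3g-2\cM g)\,\omega.
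\end{equation}

For a measurable function $y\ge0$ on $(0,\infty)$, put
\[
A\coloneqq\int y\dd r,\qquad M_j\coloneqq\int r^jy\dd r,\qquad \mu\coloneqq\int\min\{1,r\}\,y\dd r\le A.
\]
Let $\cY$ be the set of such $y$ with $0<A\le A_1$ and $M_2<\infty$. To each $y\in\cY$ we associate
\[
f(r)\coloneqq\int_r^\infty y\dd s,\qquad \phi\coloneqq\phi_0+f,\qquad
m(r)\coloneqq\cM f(r)=\int\min\{1,s^3/r^3\}\,y(s)\dd s.
\]
Then $f\le m\le\min\{A,M_2r^{-2}\}$, and $r^3m$ is positive and nondecreasing on $(0,\infty)$. From now on $k$, $k_\phi$ and $\xi$ are evaluated at $\phi(r)$, so that $k'=-k_\phi y$. Finally, let
\[
S\coloneqq\bigl(1-\phi+\tfrac23m\bigr)k_\phi-k.
\]
Assumption $\mathrm A_2$ implies $k_\phi>0$. Together with $f\le m\le1$, it gives
\begin{equation}\label{eq:S}
1\lesssim S\le2k_\phi\lesssim1\qquad\text{and}\qquad |(1-\phi)S-c_0|\lesssim m.
\end{equation}

\subsection{The compaction pressure}

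Fix $y\in\cY$ and define
\[
\cL W\coloneqq-\frac1{r^2}(r^2kW')'+\Bigl(\frac{2k}{r^2}+\frac1\xi\Bigr)W,
\]
so that $-\dv(k\nabla(W\omega))+W\omega/\xi=(\cL W)\,\omega$. A direct computation gives
\begin{equation}\label{eq:five}
\frac1r\,\cL(rU)=-\frac1{r^4}(r^4kU')'+\Bigl(\frac{k_\phi y}r+\frac1\xi\Bigr)U.
\end{equation}
The bilinear form of $\cL$ is
\[
\cB(W_1,W_2)\coloneqq\int\Bigl(kW_1'W_2'+\Bigl(\frac{2k}{r^2}+\frac1\xi\Bigr)W_1W_2\Bigr)r^2\dd r.
\]
Let $\cH$ be the Hilbert space of $W\in H^1_{\rm loc}(0,\infty)$ with
\[
\|W\|_{\cH}^2\coloneqq\int\bigl(r^2W'^2+(1+r^2)W^2\bigr)\dd r<\infty.
\]
Then $\cB(W,W)\eqsim\|W\|_{\cH}^2$, uniformly in $y$. The one-dimensional Sobolev inequality on $[r,r+\min\{1,r\}]$ shows that
\begin{equation}\label{eq:sob}
r(1+r)\,W(r)^2\lesssim\|W\|_{\cH}^2.
\end{equation}
For exponential estimates in the manner of Agmon~\cite{Agm} we use the identity
\begin{equation}\label{eq:agmon}
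\cB(\psi W,\psi W)=\cB(W,\psi^2W)+\int k\,\psi'^2W^2r^2\dd r,
\end{equation}
valid for bounded Lipschitz functions $\psi$.

By \eqref{eq:sob}, for each $s>0$ there is a unique $G(\cdot,s)\in\cH$ such that $\cB(G(\cdot,s),W)=W(s)$ for all $W\in\cH$. The function $G$ is symmetric.

\begin{lemma}\label{lem:green}
Uniformly over $y\in\cY$,
\[
0<G(r,s)\lesssim\frac{\mathrm e^{-\kappa|r-s|}}{s(1+s)}\quad\text{for }r,s>0,
\qquad\text{and}\qquad G(r,s)\gtrsim_Lrs\quad\text{for }r,s\le L.
\]
\end{lemma}

\begin{proof}
We have
\[
G(s,s)=\sup_{W\ne0}\frac{W(s)^2}{\cB(W,W)}\eqsim\frac1{s(1+s)}.
\]
The upper bound here is \eqref{eq:sob}. For the lower bound, take for $W$ a tent function centred at $s$ whose support has length $\min\{1,s\}$.

By \eqref{eq:five}, we obtain a solution of $\cL(rU_0)=0$ from the Volterra equation
\[
U_0(r)=1+\int_0^r\Bigl(\int_s^r\frac{\mathrm dt}{t^4k(\phi(t))}\Bigr)\Bigl(s^3k_\phi y+\frac{s^4}\xi\Bigr)U_0(s)\dd s.
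\]
Its kernel is nonnegative, nondecreasing in $r$, and at most $C(y(s)+s)$. Hence $U_0$ exists, is nondecreasing, and satisfies $1\le U_0(r)\le\mathrm e^{C(1+r^2)}$. By reduction of order, any solution that is not a multiple of $rU_0$ has size $r^{-2}$ near the origin and is not square integrable there. Therefore
\begin{equation}\label{eq:Gleft}
G(r,s)=\frac{rU_0(r)}{sU_0(s)}\,G(s,s)\qquad\text{for }r\le s.
\end{equation}
For $r\le s\le L$ this gives $G(r,s)\gtrsim_Lr/s^2\gtrsim_Lrs$. Symmetry then yields the lower bound and positivity in general.

For the upper bound, apply \eqref{eq:agmon} to $W=G(\cdot,s)$ and $\psi=\exp(2\kappa\min\{|r-s|,n\})$, where $8\kappa^2k\xi\le1$ on $[\phi_0,\phi_1]$. This gives $\cB(\psi W,\psi W)\le2G(s,s)$. Using \eqref{eq:sob} and letting $n\to\infty$, we find
\[
G(r,s)\lesssim\frac{\mathrm e^{-2\kappa|r-s|}}{\sqrt{r(1+r)\,s(1+s)}}.
\]
The claim follows at once for $r\ge s$. It also follows for $1\le r\le s$, since then $s/r\le1+|r-s|$. If $r\le\min\{1,s\}$, then $G(r,s)\le G(\min\{1,s\},s)$ by \eqref{eq:Gleft}, and we are back in one of the previous cases.
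\end{proof}

By \eqref{eq:sob}, the functional $W\mapsto\int SyWr^2\dd r$ has norm at most $CM_1$ on $\cH$. So there is a unique $Z\in\cH$ with
\begin{equation}\label{eq:Z}
\cB(Z,W)=\int SyWr^2\dd r\qquad\text{for all }W\in\cH.
\end{equation}
It satisfies $\cL Z=Sy$ and $\|Z\|_{\cH}\lesssim M_1\le(AM_2)^{1/2}$. We put $\gamma\coloneqq Z/\xi$.

\begin{proposition}\label{prop:Z}
The following hold uniformly over $y\in\cY$.
\begin{enumerate}
\item[(i)] $Z>0$, and $\sup Z+\int Z\dd r\lesssim\mu$.
\item[(ii)] $Z(r)\le2r$ for all $r$, and $Z(r)\gtrsim_Lr\int_0^Ls^3y\dd s$ for $r\le L$.
\item[(iii)] $\int r^j\gamma\dd r\le\int r^jSy\dd r$ for $j=2,3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Taking $W=G(\cdot,r)$ in \eqref{eq:Z} gives $Z(r)=\int G(r,s)S(s)y(s)s^2\dd s$. Lemma~\ref{lem:green} then yields the lower bound in (ii), as well as
\[
0<Z(r)\lesssim\int\mathrm e^{-\kappa|r-s|}\min\{1,s\}\,y(s)\dd s.
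\]
This proves (i), and it also shows that $rZ$ is integrable.

By \eqref{eq:five} and \eqref{eq:S} we have $\cL(2r)=2k_\phi y+2r/\xi\ge Sy$. The function $W=(Z-2r)_+$ lies in $\cH$ and has bounded support. Integrating by parts, with no boundary term at the origin because $W$ is bounded, we get
\[
\cB(W,W)=\int\bigl(Sy-\cL(2r)\bigr)Wr^2\dd r\le0.
\]
Thus $Z\le2r$.

For (iii), let $W=r^{j-2}$ and note that $\cL W\ge W/\xi$ in both cases. Let $\chi_n=\chi(r/n)$, where $\chi$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then \eqref{eq:Z} and integration by parts give
\[
\int r^jSy\chi_n\dd r=\int Z\,\cL(W\chi_n)\,r^2\dd r\ge\int r^j\gamma\chi_n\dd r-C\int_n^{2n}Z\,(r+r^2y)\dd r.
\]
The last integral tends to zero as $n\to\infty$, and monotone convergence completes the proof.
\end{proof}

\subsection{The matrix velocity}

Let $N\coloneqq(4\pi|x|)^{-1}*f$ be the Newtonian potential of $f$, let $\Gamma(r)\coloneqq\int_r^\infty\gamma\dd s$, and define
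\[
a\coloneqq h+b,\qquad h\coloneqq\frac2{3\eta}\cM N,\qquad
b\coloneqq\frac23\cM\Gamma-\Gamma=\frac2{3r^3}\int_0^rs^3\gamma\dd s-\frac13\int_r^\infty\gamma\dd s.
\]
The term $h$ will come from the circulation and the term $b$ from compaction.

\begin{lemma}\label{lem:a}
For $y\in\cY$, the function $h$ is positive and decreases from $h(0)=M_2/(3\eta)$ to $0$. Moreover,
\begin{gather}
h(0)-h(r)\eqsim\int\min\{r,s\}^2y(s)\dd s\le Ar^2,\qquad h(r)-h(2r)\gtrsim r^2m(r),\label{eq:h}\\
|b(r)|\lesssim\min\{\mu,M_2r^{-2}\},\qquad |a'(r)|\lesssim r,\label{eq:b}\\
\int r^2\bigl(h(0)-h(r)\bigr)y(r)\dd r\gtrsim M_2^2.\label{eq:key}
\end{gather}
\end{lemma}

\begin{proof}
The function $f$ is a superposition of indicator functions of balls of radius $s$, with weight $y(s)$. The potential of such a ball is $s^2/2-r^2/6$ inside it and $s^3/(3r)$ outside. Taking ball means gives
\[
h(r)=\frac2{3\eta}\int H(r,s)y(s)\dd s,\qquad
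H(r,s)=\begin{dcases}\frac{s^2}2-\frac{r^2}{10}&\text{if }r\le s,\\[2pt] \frac{s^3}{2r}-\frac{s^5}{10r^3}&\text{if }r\ge s.\end{dcases}
\]
By inspection,
\[
H(0,s)-H(r,s)\eqsim\min\{r,s\}^2\qquad\text{and}\qquad-\partial_rH(r,s)\eqsim r\min\{1,s^3/r^3\}.
\]
In particular $-h'\eqsim rm$. Since $r^3m$ is nondecreasing, \eqref{eq:h} follows. Dominated convergence shows that $h\to0$ at infinity.

Next, $|b(r)|\le\int\min\{1,s^2/r^2\}\gamma\dd s$ and $b'=\gamma-2r^{-4}\int_0^rs^3\gamma\dd s$. So \eqref{eq:b} follows from Proposition~\ref{prop:Z} and $|h'|\lesssim r$. Finally, symmetrisation gives
\[
\iint r^2\min\{r,s\}^2y(r)y(s)\dd r\dd s
=\frac12\iint(r^2+s^2)\min\{r,s\}^2y(r)y(s)\dd r\dd s\ge\frac12M_2^2,
\]
which proves \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $y_n,y\in\cY$, with $y_n\to y$ in $L^1(0,\infty)$ and $\sup_nM_2(y_n)<\infty$. Then $\gamma_n\to\gamma$ in $L^1(0,\infty)$, and $a_n-h_n(0)\to a-h(0)$ locally uniformly on $[0,\infty)$. If also $M_2(y_n)\to M_2(y)$, then $a_n\to a$ locally uniformly.
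\end{lemma}

\begin{proof}
The functions $\phi_n$, $m_n$ and $S_n$ converge uniformly, so the uniformly coercive forms $\cB_n$ converge in norm to $\cB$. By the Cauchy--Schwarz inequality, $\int r|y_n-y|\dd r\to0$. Hence the right-hand sides of \eqref{eq:Z} converge in the dual of $\cH$, and $Z_n\to Z$ in $\cH$. As $\cH$ embeds in $L^1(0,\infty)$, we get $\gamma_n\to\gamma$ in $L^1$ and $b_n\to b$ uniformly. The remaining claims follow from $|H(r,s)-H(0,s)|\lesssim r^2$ and $h(0)=M_2/(3\eta)$.
\end{proof}

\subsection{Reduction to one equation}

Let $J$ be either $J_R\coloneqq[1/R,R]$ with $R\ge2$, or $[0,\infty)$. A \emph{solution on $J$} is a pair $(y,c)\in\cY\times\R$ such that $y$ vanishes outside $J$, and
\begin{equation}\label{eq:main}
c>a\quad\text{and}\quad(c-a)y=(1-\phi)\gamma\qquad\text{on }J.
\end{equation}
We always take the representative of $y$ that is continuous on $J$. It is positive on $J\setminus\{0\}$. A solution on $[0,\infty)$ is called a \emph{profile}.

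\begin{proposition}\label{prop:reduction}
If $(y,c)$ is a profile, then $\phi$ and
\begin{equation}\label{eq:vp}
v\coloneqq\frac N\eta\,e-\frac13\nabla\Bigl(x_3\,\cM\Bigl(\frac N\eta+\Gamma\Bigr)\Bigr),\qquad
p\coloneqq Z\omega+x_3\Bigl(\frac m3-1+\phi_0\Bigr)
\end{equation}
are smooth on $\R^3$. Evaluated at $x-cte$, they solve \eqref{eq:sys}.
\end{proposition}

\begin{proof}
We begin with regularity. The function $P\coloneqq Z\omega$ belongs to $H^1(\R^3)$, and
\begin{equation}\label{eq:P}
-\dv(k\nabla P)+\frac P\xi=-S\,\partial_3\phi,\qquad
\partial_3\Gamma=-\frac P\xi,\qquad
\partial_3\phi=-\frac{(1-\phi)P}{\xi\,(c-a)}.
\end{equation}
The first equation holds weakly across the origin because a point has zero capacity. By \eqref{eq:main}, $\phi$ is locally Lipschitz. Interior regularity~\cite[Theorem~8.8]{GT} therefore gives $P\in H^2_{\rm loc}\subset C^{0,1/2}_{\rm loc}$.

Suppose that $\phi,P\in C^{j,1/2}_{\rm loc}$ for some $j\ge0$. The first-order partial derivatives of a radial function are rotations of one another, so the second equation in \eqref{eq:P} gives $\Gamma\in C^{j+1,1/2}_{\rm loc}$. Since $-\Delta N=f$ and $\cM$ preserves local H\"older classes, $S$ and $a$ lie in $C^{j,1/2}_{\rm loc}$. The third equation now gives $\phi\in C^{j+1,1/2}_{\rm loc}$, and Schauder theory applied to the first gives $P\in C^{j+2,1/2}_{\rm loc}$. By induction, all these functions are smooth.

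To verify the equations, write
\[
v=w-\tfrac13\nabla(x_3\cM\Gamma),\qquad\text{where}\quad\eta w\coloneqq Ne-\tfrac13\nabla(x_3\cM N).
\]
From \eqref{eq:M} and $\partial_3N=-x_3m/3$ we obtain
\[
\dv w=0,\qquad \eta\Delta w=-fe+\tfrac13\nabla(x_3m),\qquad \dv v=\gamma\omega,\qquad v\cdot\frac xr=a\omega.
\]
As $\xi\dv v=P$ and $\curl\curl v=-\Delta w$, equation \eqref{eq:stokes} follows.

Next, \eqref{eq:M} shows that $\Pi\coloneqq p-P$ satisfies $\Delta\Pi=\partial_3\phi$ and $\partial_r\Pi=-(1-\phi+\frac23m)\omega$. Hence
\[
\dv(k\nabla\Pi)=k\,\partial_3\phi+k_\phi\phi'\,\partial_r\Pi=-S\,\partial_3\phi.
\]
So \eqref{eq:darcy} is the first equation in \eqref{eq:P}. Lastly, for a travelling wave \eqref{eq:mass} reads $-c\,\partial_3\phi=(1-\phi)\dv v-v\cdot\nabla\phi$. This is $cy\omega=(1-\phi)\gamma\omega+ay\omega$, which holds by \eqref{eq:main}.
\end{proof}

\section{The truncated problem and uniform estimates}\label{sec:trunc}

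We use the continuation theorem of Leray and Schauder~\cite{LS} in the following form; see also Browder~\cite{Bro}. Let $K$ be a nonempty, closed, bounded and convex subset of a Banach space, and let $T\colon[\alpha,\beta]\times K\to K$ be continuous with relatively compact range. Then the set $\{(A,u):T(A,u)=u\}$ contains a compact, connected subset which meets both $\{\alpha\}\times K$ and $\{\beta\}\times K$.

\begin{proposition}\label{prop:trunc}
Let $R\ge2$ and $\alpha\in(0,A_1)$. There is a compact, connected set $\Sigma_R\subset L^1(0,\infty)$ such that each $y\in\Sigma_R$, together with some $c$, is a solution on $J_R$, and the amplitudes $A$ of these solutions form the interval $[\alpha,A_1]$.
\end{proposition}

\begin{proof}
Let $K$ be the set of nonnegative $u\in L^1(J_R)$ with integral $1$, extended by zero outside $J_R$. For $(A,u)\in[\alpha,A_1]\times K$, form $\phi$, $\gamma$ and $a$ from $y=Au$. Consider
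\[
I(c)\coloneqq\int_{J_R}\frac{(1-\phi)\gamma}{c-a}\dd r\qquad\text{for }c=\max_{J_R}a+\delta,\quad\delta>0.
\]
This function is continuous, strictly decreasing, and at most $C/\delta$. On $J_R$ we have $\gamma\gtrsim_{R,\alpha}1$ by Proposition~\ref{prop:Z}(ii), and $|a'|\lesssim R$ by \eqref{eq:b}. Integrating on one side of a maximum point of $a$ gives
\[
I(c)\gtrsim_{R,\alpha}\int_0^{1/2}\frac{\mathrm dt}{\delta+CRt}\to\infty\qquad\text{as }\delta\to0.
\]
Hence exactly one $c$ satisfies $I(c)=A$. The corresponding $\delta$ lies in a compact subset of $(0,\infty)$ that does not depend on $(A,u)$. With this $c$, define
\[
T(A,u)\coloneqq\frac{(1-\phi)\gamma}{A\,(c-a)}\bigg|_{J_R}\in K.
\]
By Lemma~\ref{lem:cont} and the uniqueness of $c$, the map $T$ is continuous. The functions $\phi$, $Z$ and $a$ are bounded in $W^{1,1}(J_R)$ and $\delta$ is bounded below. So the range of $T$ is bounded in $W^{1,1}(J_R)$, and hence relatively compact in $L^1(J_R)$. We take for $\Sigma_R$ the image under $(A,u)\mapsto Au$ of the set given by the continuation theorem.
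\end{proof}

The next three lemmas rule out spreading, collapse and stagnation, in that order. Their constants do not depend on $J$, and the first two apply also to profiles.

\begin{lemma}[Confinement]\label{lem:conf}
Every solution on $J$ satisfies $M_2+\sup|a|+|c|\lesssim1$.
\end{lemma}

\begin{proof}
Since $1\in J$, we have $c>a(1)$. By \eqref{eq:h} and \eqref{eq:b},
\[
c-a(r)\ge a(1)-a(r)\ge h(0)-h(r)-CA.
\]
Multiply by $r^2y$ and integrate. Then \eqref{eq:key}, \eqref{eq:main} and Proposition~\ref{prop:Z}(iii) give
\[
\kappa M_2^2-CAM_2\le\int r^2(c-a)y\dd r\le\int r^2\gamma\dd r\lesssim M_2.
\]
Thus $M_2\lesssim1$, and so $|a|\lesssim1$ by Lemma~\ref{lem:a}. The bound on $c$ follows from Proposition~\ref{prop:Z}(i) and the identity
\begin{equation}\label{eq:c}
cA=\int_J\bigl(ay+(1-\phi)\gamma\bigr)\dd r,
\end{equation}
which is the integral of \eqref{eq:main}.
\end{proof}

\begin{lemma}[No collapse]\label{lem:coll}
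There is a constant $\rho\in(0,1)$ such that every solution on $J$ satisfies $f(\rho)\gtrsim A$.
\end{lemma}

\begin{proof}
Since $f(\rho)\ge\mu-\rho A$, it suffices to prove that $\mu\gtrsim A$. By Proposition~\ref{prop:Z}(ii), $\gamma\gtrsim\int_1^2y\dd r>0$ on $[1,2]$. Integrating \eqref{eq:main} over $[1,2]$ therefore shows that $c-a\ge\kappa_1$ at some point of this interval, where $\kappa_1>0$ is a constant. By \eqref{eq:h} and \eqref{eq:b}, the oscillation of $a$ on $[0,2]$ is at most $C_1\mu$ for a constant $C_1$.

If $C_1\mu\ge\kappa_1/2$, then $\mu\gtrsim1\ge A$. Otherwise $c-a\ge\kappa_1/2$ on $[0,2]$. In that case $y\lesssim\gamma\lesssim\mu$ on $(0,1]$, and $A\le\int_0^1y\dd r+\mu\lesssim\mu$.
\end{proof}

\begin{lemma}[No stagnation]\label{lem:stag}
Let $\alpha>0$ and $L\ge1$. Every solution on $J_R$ with $A\ge\alpha$ and $R\ge L+1$ satisfies $c-a\gtrsim_{\alpha,L}1$ on $[1/R,L]$.
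\end{lemma}

\begin{proof}
We have $f(r)\le M_2r^{-2}$. By Lemmas~\ref{lem:conf} and~\ref{lem:coll}, there is thus $L'\ge L+1$, depending on $\alpha$ and $L$, such that $\int_\rho^{L'}y\dd r\gtrsim\alpha$. Proposition~\ref{prop:Z}(ii) then gives $\gamma(r)\gtrsim_{\alpha,L}r$ for $r\le L+1$.

Fix $r_0\in[1/R,L]$ and put $\delta\coloneqq c-a(r_0)$. Since $|a'|\lesssim r$,
\[
0<c-a(r)\le\delta+C(r^2-r_0^2)\qquad\text{for }r\in[r_0,r_0+1].
\]
It follows from \eqref{eq:main} that
\[
1\ge\int_{r_0}^{r_0+1}y\dd r\gtrsim_{\alpha,L}\int_{r_0}^{r_0+1}\frac{r\dd r}{\delta+C(r^2-r_0^2)}\ge\frac1{2C}\log\Bigl(1+\frac C\delta\Bigr),
\]
which bounds $\delta$ from below.
\end{proof}

\section{From the truncated problem to solitary waves}\label{sec:limit}

\begin{proposition}\label{prop:limit}
Let $(y_n,c_n)$ be solutions on $J_{R_n}$, with $R_n\to\infty$ and amplitudes $A_n\ge\alpha>0$. Then a subsequence of $\{y_n\}$ converges in $L^1(0,\infty)$, and its limit $y$ forms a profile together with some $c$.
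\end{proposition}

\begin{proof}
By Lemma~\ref{lem:conf}, $\{Z_n\}$ is bounded in $\cH$. By \eqref{eq:main}, \eqref{eq:b} and Lemma~\ref{lem:stag}, the sequence $\{y_n\}$ is therefore eventually bounded in $W^{1,1}(1/L,L)$ for each $L>1$. The same lemmas give $y_n\lesssim_\alpha r$ on $(0,1]$ and $\int_L^\infty y_n\dd r\lesssim L^{-2}$. Hence a subsequence converges in $L^1(0,\infty)$, and its limit $y$ lies in $\cY$ by Fatou's lemma.

By Lemma~\ref{lem:conf} we may also assume that $c_n-h_n(0)$ converges. Define $c$ by writing its limit as $c-h(0)$. Lemma~\ref{lem:cont} shows that $c_n-a_n\to c-a$ locally uniformly and that $\gamma_n\to\gamma$ in $L^1$. So the equation in \eqref{eq:main} passes to the limit. Lemma~\ref{lem:stag} and the continuity of $a$ give $c>a$ on all of $[0,\infty)$.
\end{proof}

Propositions~\ref{prop:trunc} and~\ref{prop:limit} provide a profile of every amplitude $A\in(0,A_1]$. It remains to study profiles at infinity. For a given profile, put
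\[
\varepsilon\coloneqq c-c_0\qquad\text{and}\qquad Q\coloneqq\frac{(1-\phi)S}{c-a}.
\]
By \eqref{eq:main} we have $Sy=QZ/\xi$, so $Z$ is a positive solution of the linear equation $\cL Z=QZ/\xi$.

\begin{proposition}\label{prop:super}
Every profile satisfies
\begin{equation}\label{eq:hardy}
h(r)\le\varepsilon+Cr^{-2}\qquad\text{for all }r>0.
\end{equation}
In particular, $c>c_0$.
\end{proposition}

\begin{proof}
We use Jacobi's substitution. For $\chi\in C_{\rm c}^\infty(0,\infty)$, take $W=\chi^2/Z$ in \eqref{eq:Z}. Since $Z'(\chi^2/Z)'\le\chi'^2$, this gives
\[
\int\frac{Q-1}\xi\,\chi^2r^2\dd r\le\int k\Bigl(\chi'^2+\frac{2\chi^2}{r^2}\Bigr)r^2\dd r.
\]
Choose $\chi(r)=\chi_1(r/L)$, with $\chi_1\ne0$ fixed and supported in $[1,2]$. We conclude that $Q(r_*)\le1+CL^{-2}$ for some $r_*\in[L,2L]$. At this point,
\[
c-a=\frac{(1-\phi)S}Q\ge(1-\phi)S-CL^{-2}\ge c_0-Cm-CL^{-2}
\]
by \eqref{eq:S}. Now $m+|b|\lesssim M_2r^{-2}\lesssim r^{-2}$ by Lemma~\ref{lem:conf}. Hence $h(2L)\le h(r_*)\le\varepsilon+CL^{-2}$, which is \eqref{eq:hardy}.

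For $r\ge1$, estimate \eqref{eq:h} gives $h(r)\gtrsim r^2m(r)\ge m(1)/r$. This exceeds $Cr^{-2}$ for large $r$, and so $\varepsilon>0$.
\end{proof}

\begin{lemma}\label{lem:decay}
For every profile, the functions $Z$, $y$, $f$ and $\Gamma$ decay exponentially.
\end{lemma}

\begin{proof}
In this proof the constants depend on the profile. At infinity $a\to0$, and so $Q\to c_0/c<1$. Choose $\delta,\kappa,r_1>0$ such that $Q+\kappa^2k\xi\le1-\delta$ for $r\ge r_1$. With $\psi=\exp(\kappa\min\{r,n\})$, identities \eqref{eq:agmon} and \eqref{eq:Z} give
\[
\cB(\psi Z,\psi Z)\le\int\frac{Q+\kappa^2k\xi}\xi\,(\psi Z)^2r^2\dd r\le(1-\delta)\,\cB(\psi Z,\psi Z)+C,
\]
where $C$ accounts for the interval $(0,r_1)$ and does not depend on $n$. By \eqref{eq:sob}, $Z\lesssim\mathrm e^{-\kappa r}$ for $r\ge1$. The same bound for $y$ follows from \eqref{eq:main}, and for $f$ and $\Gamma$ by integration.
\end{proof}

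\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Take a profile of amplitude $A$, and let $(\phi,v,p)$ be the smooth solution from Proposition~\ref{prop:reduction}. Then $\phi(0)=\phi_0+A$ and $\phi'=-y<0$ for $r>0$. By Proposition~\ref{prop:super} and Lemma~\ref{lem:decay}, $c>c_0$ and $f$ decays exponentially.

With $F\coloneqq\|f\|_{L^1(\R^3)}$, the difference $N-F/(4\pi r)$ is exponentially small at infinity. Hence
\[
\cM N=\frac{3F}{8\pi r}+O(r^{-3}),\qquad \cM\Gamma=O(r^{-3}),\qquad m=O(r^{-3}).
\]
Since $(\cM g)'=3(g-\cM g)/r$, the three remainders have derivatives of order $r^{-4}$. Substituting into \eqref{eq:vp} gives \eqref{eq:far}. Finally, $(r^2kZ')'$ is integrable at infinity because $\cL Z=Sy$. So $Z'\to0$, and therefore $\nabla p\to-(1-\phi_0)e$.
\end{proof}

\section{Bounds for the wave speed and the melt volume}\label{sec:bounds}

Throughout this section $(y,c)$ is an arbitrary profile. Put
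\[
\ell\coloneqq A^{-1/4}\qquad\text{and}\qquad V\coloneqq\frac{c-a}{1-\phi}-S.
\]
Then $Vy=\gamma-Sy$ by \eqref{eq:main}. Proposition~\ref{prop:Z}(iii) and Lemma~\ref{lem:decay} thus give
\begin{equation}\label{eq:Vmom}
\int r^jVy\dd r\le0\qquad\text{for }j=2,3.
\end{equation}
By \eqref{eq:S}, \eqref{eq:b} and Lemma~\ref{lem:conf}, we also have the uniform estimate
\begin{equation}\label{eq:V}
\bigl|(1-\phi)V-(\varepsilon-h)\bigr|\lesssim\min\{A,r^{-2}\}.
\end{equation}
We first show that the wave is no wider than $\ell$, and then that it is no narrower.

\begin{lemma}\label{lem:upper}
We have $V\ge-CA^{1/2}$ and $M_2+\varepsilon\lesssim A^{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:h} and \eqref{eq:hardy},
\[
h(0)\le h(\ell)+CA\ell^2\le\varepsilon+CA^{1/2}.
\]
Together with \eqref{eq:V} and $1-\phi_1\le1-\phi\le1$, this gives
\[
V\ge h(0)-h-CA^{1/2}\ge-CA^{1/2}.
\]
Insert the first of these inequalities into \eqref{eq:Vmom} with $j=2$ and use \eqref{eq:key}. We get $M_2^2\lesssim A^{1/2}M_2$, so $M_2\lesssim A^{1/2}$. By \eqref{eq:Vmom} again, $V\le0$ at some point. There \eqref{eq:V} shows that $\varepsilon\le h(0)+CA\lesssim A^{1/2}$.
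\end{proof}

\begin{lemma}\label{lem:width}
There is a constant $\theta\in(0,1)$ such that $f(\theta\ell)\gtrsim A$.
\end{lemma}

\begin{proof}
When $A$ is bounded below by a fixed constant, this follows from Lemma~\ref{lem:coll}. We may therefore assume that $A$ is so small that $c-a=(1-\phi)(S+V)\gtrsim1$, by Lemma~\ref{lem:upper}. Then $y\lesssim Z$, and
\[
Sy-\gamma=-Vy\le CA^{1/2}Z=C\ell^{-2}Z.
\]

The positive function $U\coloneqq Z/r$ is smooth on $[0,\infty)$, because $x_3U=Z\omega$ is smooth on $\R^3$. By \eqref{eq:five} and $\cL Z=Sy$,
\[
-\frac1{r^4}(r^4kU')'\le\frac{Sy-\gamma}r\le C\ell^{-2}U.
\]
Put $U^*(r)\coloneqq\max_{[0,r]}U$. One integration gives $U'(t)\ge-C\ell^{-2}t\,U^*(r)$ for $t\le r$. A second integration, from a point where this maximum is attained, gives
\[
U(r)\ge\bigl(1-C\ell^{-2}r^2\bigr)U^*(r)\ge\tfrac12U^*(r)\qquad\text{for }r\le2\theta_1\ell,
\]
where $\theta_1\in(0,1)$ is a small constant. By Proposition~\ref{prop:Z}(i),
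\[
\ell^2\,U^*(\theta_1\ell)\lesssim\int_{\theta_1\ell}^{2\theta_1\ell}rU\dd r\lesssim A.
\]
Hence $y\lesssim rU\lesssim A\ell^{-2}r$ on $[0,\theta_1\ell]$. For $\theta\le\theta_1$ we get $A-f(\theta\ell)\lesssim\theta^2A$, and it remains to choose $\theta$ small.
\end{proof}

\begin{proposition}\label{prop:size}
Every profile satisfies $\varepsilon\eqsim A^{1/2}$ and $M_3\lesssim A^{1/4}$.
\end{proposition}

\begin{proof}
For $r\ge\ell$, Lemma~\ref{lem:width} gives
\[
m(r)\ge(\theta\ell/r)^3f(\theta\ell)\gtrsim\ell^{-1}r^{-3}.
\]
Let $\Lambda\ge1$ and $r\ge2\Lambda\ell$. Since $h$ is decreasing, \eqref{eq:hardy} and \eqref{eq:h} yield
\[
\varepsilon-h(r)\ge\bigl(\varepsilon-h(\Lambda\ell)\bigr)+\bigl(h(\Lambda\ell)-h(2\Lambda\ell)\bigr)
\ge\Bigl(\frac\kappa\Lambda-\frac C{\Lambda^2}\Bigr)A^{1/2}.
\]
For such $r$ the error in \eqref{eq:V} is at most $C\Lambda^{-2}A^{1/2}$. We may thus fix a large constant $\Lambda$ for which
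\[
\varepsilon-h\gtrsim A^{1/2}\qquad\text{and}\qquad V\gtrsim A^{1/2}\qquad\text{on }[2\Lambda\ell,\infty).
\]
As $h>0$, the first inequality and Lemma~\ref{lem:upper} prove that $\varepsilon\eqsim A^{1/2}$. The second, combined with $V\ge-CA^{1/2}$ and \eqref{eq:Vmom} for $j=3$, gives
\[
\int_{2\Lambda\ell}^\infty r^3y\dd r\lesssim\int_0^{2\Lambda\ell}r^3y\dd r\lesssim\ell^3A=A^{1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The estimate for the speed is part of Proposition~\ref{prop:size}. We also have $\|f\|_{L^\infty}=A$ and $\|f\|_{L^1(\R^3)}=\frac{4\pi}3M_3\lesssim A^{1/4}$, so the upper bound in $L^q$ follows by interpolation. By Lemma~\ref{lem:width}, $f\gtrsim A$ on the ball of radius $\theta\ell$. This gives $\|f\|_{L^q(\R^3)}\gtrsim A\ell^{3/q}=A^{1-3/(4q)}$.
\end{proof}

\section{Further properties}\label{sec:more}

So far the amplitude has been prescribed. The connectedness in Proposition~\ref{prop:trunc} allows us to prescribe the speed instead. Let $c_1$ be the infimum of the speeds of profiles with amplitude $A_1$. By Proposition~\ref{prop:size}, $c_1>c_0$.

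\begin{theorem}[Prescribed speed]
For every $c\in(c_0,c_1)$ there is a solitary wave of speed $c$ with the properties stated in Theorems~\ref{thm:exist} and~\ref{thm:size}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:size} we can choose $\alpha\in(0,A_1)$ so that all profiles of amplitude $\alpha$ have speed less than $c$. Let $\Sigma_n$, $n\ge2$, be the sets from Proposition~\ref{prop:trunc}. Their union is relatively compact in $L^1(0,\infty)$ by Proposition~\ref{prop:limit}. After passing to a subsequence, we may assume that some sequence $y_n\in\Sigma_n$ of amplitude $\alpha$ converges.

In a compact metric space, the upper limit of a sequence of connected sets is connected provided that the lower limit is nonempty~\cite[Chapter~I]{Why}. So the set $\Sigma$ of all subsequential limits of elements of $\Sigma_n$ is connected. By Proposition~\ref{prop:limit} it consists of profiles, and it contains profiles of amplitudes $\alpha$ and $A_1$.

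Since $M_3$ is bounded on $\Sigma$, the moment $M_2$ is continuous there. By \eqref{eq:c} and Lemmas~\ref{lem:cont} and~\ref{lem:conf}, the speed is then continuous on $\Sigma$. It takes a value below $c$ and a value above $c$, and so it takes the value $c$.
\end{proof}

We close by noting that the dimension matters. In the plane we take $e=(0,1)$ and read $-\curl\curl v$ as $\Delta v-\nabla\dv v$. The next result is an instance of the classical Stokes paradox. It has no analogue for \eqref{eq:magma}, which does have planar waves of elevation~\cite{ASWY}. It does not conflict with computations on bounded domains.

\begin{proposition}[Nonexistence in the plane]
If a solitary wave of \eqref{eq:sys} on $\R^2$ has $\phi-\phi_0\in L^1(\R^2)$, then $\int_{\R^2}(\phi-\phi_0)\dd x=0$. In particular, $\phi-\phi_0$ either changes sign or vanishes identically.
\end{proposition}

\begin{proof}
Let $\chi\in C_{\rm c}^\infty(\R^2)$ equal $1$ on the unit disc. Put $\Psi\coloneqq(-\partial_2,\partial_1)(x_1\chi)$ and $\Psi_R\coloneqq\Psi(\cdot/R)$. These fields are compactly supported and divergence free, and $\Psi_R=e$ for $|x|\le R$. Testing \eqref{eq:stokes} with $\Psi_R$ removes all gradients and leaves
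\[
\int_{\R^2}(\phi-\phi_0)\,e\cdot\Psi_R\dd x=-\eta\int_{\R^2}v\cdot\Delta\Psi_R\dd x.
\]
The right-hand side is bounded in modulus by $\eta\|\Delta\Psi\|_{L^1}\sup_{|x|\ge R}|v|$, which tends to zero as $R\to\infty$. The left-hand side tends to $\int_{\R^2}(\phi-\phi_0)\dd x$ by dominated convergence.
\end{proof}

\appendix

\section{Permeability laws satisfying Assumption $\mathrm A_2$}\label{app}

Let $k(\phi)=k_*\phi^n(1-\phi)^{-j}$ with $k_*,n>0$ and $j\ge0$. This includes the power laws, and also the Kozeny--Carman law, for which $n=3$ and $j=2$. Since $k_\phi/k\ge n/\phi$, Assumption $\mathrm A_2$ holds whenever
\[
\phi_1<\frac{n(3-2\phi_0)}{n+3}.
\]
The right-hand side is at least $1$ exactly when $\phi_0\le1-\frac3{2n}$. For such background porosities, and for any smooth positive compaction viscosity on $(0,1)$, Theorem~\ref{thm:exist} gives a solitary wave with any prescribed peak porosity in $(\phi_0,1)$.

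\end{document}
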